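\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cH}{\mathcal H}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}

\title{Four-Thirds Rounding for TSP Beyond Half-Integrality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the four-thirds conjecture for a class of solutions to the subtour LP that contains extreme points of every denominator. The class also contains all half-integral cycle cut solutions, so we recover the theorem of Jin, Klein and Williamson with a different proof.

This follows from a rounding theorem for arbitrary solutions $x$. We sample a tour that uses each edge $e$ at most $\frac43x_e$ times in expectation, unless $e$ lies between the children of a degree cut or of a certain kind of cycle cut with two children. These remaining edges are used at most $2x_e$ times in expectation. The worst-case ratios for general and for half-integral TSP are not improved.
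\end{abstract}

\section{Introduction}

An instance of metric TSP is a set $V$ of $n\ge3$ points with distances $c$, and the task is to find a cheapest closed walk through all of them. The algorithm of Christofides and Serdyukov \cite{Chr76,Ser78} is within a factor $\frac32$ of the subtour LP \cite{Wol80}. The four-thirds conjecture says that the integrality gap of this LP is $\frac43$. The best published upper bound is about $\frac32-10^{-34}$ \cite{KKO21,KKO22,GKL24}.

Much of the work toward the conjecture concerns half-integral solutions. For these, Karlin, Klein and Oveis Gharan \cite{KKO20}, Gupta et al.\ \cite{GLL21}, and Klein and Taziki \cite{KT25} obtained the ratios $1.49993$, $1.49842$ and $1.49776$. The ratio $\frac43$ is known for some subclasses, including the half-integral cycle cut solutions of Jin, Klein and Williamson \cite{JKW25}. Half-integral solutions are conjectured to be the worst ones \cite{SWZ14,BS21}, but no such reduction is known. It is therefore natural to ask for methods that reach $\frac43$ without any assumption on denominators. We give one here.

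Our results are stated in terms of a hierarchy of tight sets; Section~\ref{sec:hier} has the full definitions. A set in the hierarchy is a \emph{cycle cut} if its children form a path in which consecutive children are joined by total value $1$. Otherwise it is a \emph{degree cut}. A cycle cut is \emph{tame} if it has at least three children, or if it meets one of three other conditions in Definition~\ref{def:tame}. An edge is tame if it joins two children of a tame cycle cut or is incident to the root vertex.

\begin{theorem}\label{thm:main}
There is a randomized polynomial-time algorithm that, given a solution $x$ to the subtour LP and a hierarchy for $x$, outputs a connected spanning Eulerian multigraph $W$ such that
\[
\E[W_e]\le\tfrac43x_e\ \text{ for every tame edge $e$},\qquad \E[W_e]\le2x_e\ \text{ for every other edge $e$},
\]
where $W_e$ is the multiplicity of $e$. In particular, if the edges that are not tame carry a fraction $\theta$ of $c(x)$, the tour has expected cost at most $(\frac43+\frac23\theta)\,c(x)$.
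\end{theorem}

The bound is below $\frac32$ whenever $\theta<\frac14$. The case $\theta=0$ gives the following.

\begin{corollary}\label{cor:main}
If $x$ has a hierarchy in which every set other than a single vertex is a tame cycle cut, then $\frac43x$ dominates a convex combination of tours. This holds in particular if
\begin{enumerate}[label=(\alph*)]
\item every such set is a cycle cut with at least three children, with no restriction on the values of $x$; or
\item every such set is a cycle cut and $x$ is half-integral.
\end{enumerate}
\end{corollary}

Part (b) is the theorem of \cite{JKW25}. Its class contains the standard instances whose gap tends to $\frac43$, so the constant in Theorem~\ref{thm:main} and Corollary~\ref{cor:main} cannot be lowered. Part (a) does not follow from half-integral results by convexity:

\begin{theorem}\label{thm:examples}
For every $j\ge2$, the class in Corollary~\ref{cor:main}(a) contains an extreme point of the subtour polytope with an entry equal to $\frac1j$.
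\end{theorem}

As far as we know, this is the first class of LP solutions with extreme points of every denominator for which the conjecture is proved under arbitrary metrics. These results stop short of the full conjecture. They also do not improve the worst-case ratio for general or half-integral TSP, since $\theta$ can be large.

\subsection{Other Related Work}

The closest earlier work is \cite{JKW25}, which propagates a distribution on the parities of the four edges of each tight cut down the hierarchy. That state space relies on half-integrality. The same authors show that max entropy is a $\frac{10}7$-approximation on their class \cite{JKW26}.

Boyd and Carr \cite{BC11} proved the bound $\frac43$ for half-integral triangle points. Bhattacharjee \cite{Bha26} extended this to all half-integral $x$ for which $2x$ splits into closed trails of length at most four. Villa, Vercesi, Barta and Mastrolilli \cite{VVBM25} proved it for solutions with at most $n+6$ nonzero entries. For graphic metrics, the best ratio is $\frac{89}{64}$, due to Gupta, Sohrabi and Tun\c{c}el \cite{GST26}. For Path TSP, Li \cite{Li26} showed that the integrality gap is $\frac32$.

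We borrow two main ideas. The first is that a bridgeless graph has a random even subgraph containing each edge with probability $\frac23$. For cubic graphs this goes back to Naddef and Pulleyblank \cite{NP81}. It is central to \cite{BC11,MS16,Bha26}, and M\"omke and Svensson \cite{MS16} used it to delete edges as well as add them. The second is the description of rooted $2$-vertex-connected digraphs by matroid intersection, due to Frank and Tardos \cite{FT89} and Frank \cite{Fra09}.

\subsection{Overview}

The analyses in \cite{KKO20,KT25} sample a spanning tree and then pay for parity correction. We instead sample a bridgeless graph $H$, and then an even subgraph $F\subseteq H$ that contains each edge of $H$ with probability $\frac23$. Where $F$ fails to connect the children of a set in the hierarchy, we add doubled edges.

Consider two consecutive children of a cycle cut. The edges between them have total value $1$, so we can afford $\frac43$ copies in expectation. If $H$ has one edge there, we use it once with probability $\frac23$ and twice otherwise, which meets the budget. If $H$ has two edges there, then $F$ already uses the whole budget, and we need $F$ to contain at least one of them in every outcome.

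Parity provides this guarantee. All the bundles of edges around a cycle cut meet $F$ with the same parity. If one of these bundles contains exactly one edge of $H$, that parity is odd with probability $\frac23$. A bundle with two edges of $H$ is then never missed.

It remains to construct $H$ so that it is bridgeless, has the right marginals, and has a bundle with one edge around every tame cycle cut. Matroid intersection gives the first two properties. For the third, we resample the edges of each cycle cut one bundle at a time. This leaves at most one bundle between its children with two edges, and it preserves all the distributional information that the children need.

\section{Preliminaries}

\subsection{Notation}

For $S\subseteq V$, let $\delta(S)$ be the set of edges with exactly one endpoint in $S$. For disjoint $S,S'$, let $x(S,S')$ be the total value of the edges between them. For an edge set $A$, write $x(A)=\sum_{e\in A}x_e$. All edge sets are subsets of the support of $x$. A \emph{tour} is a connected spanning Eulerian multigraph. In a metric it can be shortcut to a Hamiltonian cycle of no greater cost.

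\subsection{Polyhedral Background}

The subtour LP minimizes $c(x)=\sum_ec_ex_e$ subject to
\[
x\ge0,\qquad x(\delta(v))=2\quad(v\in V),\qquad x(\delta(S))\ge2\quad(\emptyset\ne S\subsetneq V).
\]
A set $S$ is \emph{tight} if $x(\delta(S))=2$. We use three classical theorems; see \cite{Sch03} for proofs.

\begin{theorem}[Edmonds \cite{Edm70}]\label{thm:edmonds}
Let $f$ be a nondecreasing integer-valued function on the nonempty subsets of a finite set. Suppose that $f$ equals $1$ on singletons and that $f(A)+f(A')\ge f(A\cap A')+f(A\cup A')$ whenever $A\cap A'\ne\emptyset$. Then $\{z\ge0: z(A)\le f(A)\text{ for all }A\neq\emptyset\}$ is the independent set polytope of a matroid. Moreover, the intersection of two matroid independent set polytopes is integral.
\end{theorem}

\begin{theorem}[Edmonds and Johnson \cite{EJ73}]\label{thm:join}
Let $O$ be a set of vertices of a graph. The convex hull of the $O$-joins consists of the vectors $0\le y\le1$ such that
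\[
y(\delta(U)\setminus K)+|K|-y(K)\ge1
\]
for all vertex sets $U$ and all $K\subseteq\delta(U)$ with $|U\cap O|+|K|$ odd.
\end{theorem}

\begin{theorem}[Nash-Williams \cite{NW64}]\label{thm:nw}
Suppose a multigraph has $k$ vertices and $2k-2$ edges, and every nonempty vertex set $Y$ spans at most $2|Y|-2$ edges. Then its edges can be partitioned into two spanning trees.
\end{theorem}

Linear optimization over the polytopes in the first two theorems takes polynomial time in our applications. Hence a given point can be written, in polynomial time, as a convex combination of polynomially many vertices \cite{GLS81}.

\subsection{The Hierarchy of Tight Sets}\label{sec:hier}

Fix a root vertex $r$. A \emph{hierarchy} $\cH$ is a laminar family of tight subsets of $V\setminus\{r\}$ that contains $V\setminus\{r\}$ and all its singletons. The standard choice is the family of critical sets used in \cite{KKO20,JKW25,KT25}, but any hierarchy will do.

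The \emph{children} of a non-singleton $S\in\cH$ are the maximal members of $\cH$ strictly inside $S$. Let $k_S$ be their number, and let $E_S$ be the set of edges joining two different children. The sets $E_S$, together with $\delta(r)$, partition the support.

\begin{fact}\label{fact:mass}
Let $Y$ be a nonempty set of children of $S$, and let $e(Y)$ be the total value of the edges between distinct members of $Y$. Then $e(Y)\le|Y|-1$, with equality if $Y$ contains all the children.
\end{fact}

\begin{proof}
If $U$ is the union of the members of $Y$, then $2|Y|=2e(Y)+x(\delta(U))$.
\end{proof}

A non-singleton $S\in\cH$ is a \emph{cycle cut} if its children can be ordered as $C_0,\dots,C_m$ with $x(C_{i-1},C_i)=1$ for $1\le i\le m$. Otherwise $S$ is a \emph{degree cut}. By Fact~\ref{fact:mass}, every set with two children is a cycle cut.

For a cycle cut $S$ and $1\le i\le m$, let $B_i$ be the set of edges between $C_{i-1}$ and $C_i$. Put $B_0=\delta(C_0)\cap\delta(S)$ and $B_{m+1}=\delta(C_m)\cap\delta(S)$. We call $B_0,\dots,B_{m+1}$ the \emph{bundles} of $S$. The bundles $B_1,\dots,B_m$ are its \emph{links}, and $B_0,B_{m+1}$ are its \emph{end bundles}. By Fact~\ref{fact:mass} the links make up all of $E_S$. Therefore
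\begin{equation}\label{eq:bundles}
x(B_i)=1\quad(0\le i\le m+1),\qquad \delta(C_i)=B_i\cup B_{i+1},\qquad \delta(S)=B_0\cup B_{m+1}.
\end{equation}
The children $C_1,\dots,C_{m-1}$ are the \emph{middle children}. If $C_0$ or $C_m$ is a single vertex, we choose the order so that $C_m$ is one.

\begin{definition}\label{def:tame}
A cycle cut $S$ is \emph{half-integral} if every non-singleton member of $\cH$ inside $S$ is a cycle cut and $x_e\in\{\frac12,1\}$ for every support edge with an endpoint in $S$. A cycle cut $S$ is \emph{tame} if at least one of the following holds:
\begin{enumerate}[label=(T\arabic*)]
\item $S$ has at least three children;
\item $C_m$ is a single vertex;
\item $S=V\setminus\{r\}$, or $S$ is a middle child of a cycle cut;
\item $S$ is half-integral.
\end{enumerate}
An edge is \emph{tame} if it lies in $\delta(r)$, or in $E_S$ for a tame cycle cut $S$.
\end{definition}

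Every non-singleton child of a half-integral cycle cut is again half-integral. Corollary~\ref{cor:main} follows at once from Theorem~\ref{thm:main}, using (T1) for part (a) and (T4) for part (b).

\section{Overview of our Method}\label{sec:method}

\subsection{Terminal Pairs}

Replace each support edge $uv$ by the arcs $(u,v)$ and $(v,u)$, and discard the arcs that leave $r$. Let $A_S$ be the set of arcs that come from $E_S$. We regard $A_S$ as a digraph on the children of $S$. The starting point of the algorithm is the following lemma, proved in Section~\ref{sec:arcs}.

\begin{lemma}\label{lem:arcs}
There is a distribution $\mu$ over arc sets $D$, computable in polynomial time, that contains each arc of an edge $e$ with probability $x_e$. Every $D$ in its support has the following properties.
\begin{enumerate}[label=(\roman*)]
\item Exactly two arcs of $D$ leave each $S\in\cH$.
\item For each non-singleton $S\in\cH$, the arcs of $D\cap A_S$, with directions ignored, can be partitioned into two spanning trees on the children of $S$.
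\item Let $C,C'$ be distinct children of $S$, and contract all children of $S$. Then $D$ contains a directed path from $C'$ to $V\setminus S$ that avoids $C$.
\item If $S$ is a cycle cut, then one arc leaving $S$ lies in each end bundle. For each child $C_i$, one arc leaving $C_i$ lies in $B_i$ and the other lies in $B_{i+1}$.
\end{enumerate}
\end{lemma}

For $S\in\cH$, let $\tau_S(D)$ be the pair of edges underlying the two arcs that leave $S$. These edges are distinct. Let $\pi_S$ be the law of $\tau_S(D)$ for $D\sim\mu$. An edge $e\in\delta(S)$ belongs to this pair with probability $x_e$.

Suppose $C_i$ is a child of a cycle cut. By (iv), $\pi_{C_i}$ is a joint law of one edge of $B_i$ and one edge of $B_{i+1}$. Its two marginals are the restrictions of $x$ to these bundles.

\subsection{Constructing the Graph $H$}

We build a set $H$ of edges from the top of the hierarchy downward. An edge that is added twice is kept only once. Each non-singleton set that is processed by Rule A or B below has first received a \emph{terminal pair} $t_S\subseteq H\cap\delta(S)$.

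To start, sample $t_{V\setminus\{r\}}$ from $\pi_{V\setminus\{r\}}$ and add its two edges to $H$. Then process each non-singleton $S$ after its parent, using fresh randomness.

\paragraph{Rule A: $S$ is a degree cut.} Sample $D^S$ from $\mu$ conditioned on $\tau_S(D^S)=t_S$. Add to $H$ the edges underlying $D^S\cap A_S$. Give each child $C$ the pair $t_C=\tau_C(D^S)$.

\paragraph{Rule B: $S$ is a cycle cut that is not half-integral.} Write $t_S=\{g_0,g_{m+1}\}$ with $g_0\in B_0$ and $g_{m+1}\in B_{m+1}$.
\begin{enumerate}
\item For $i=1,\dots,m$, sample $t_{C_{i-1}}=\{g_{i-1},g_i\}$ from $\pi_{C_{i-1}}$ conditioned on its edge in $B_{i-1}$ being $g_{i-1}$.
\item If $C_m$ is a single vertex, put $g'_m=g_m$. Otherwise sample $t_{C_m}=\{g'_m,g_{m+1}\}$ from $\pi_{C_m}$ conditioned on its edge in $B_{m+1}$ being $g_{m+1}$.
\item Add $g_1,\dots,g_m$ and $g'_m$ to $H$. For later use, write $g'_i=g_i$ for $1\le i<m$.
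\end{enumerate}

\medskip
Call a cycle cut \emph{anchored} if $H$ meets both its end bundles. By convention, single vertices are anchored.

\paragraph{Rule C: $S$ is a half-integral cycle cut.} For $i=1,\dots,m$, add one edge of $B_i$ to $H$ so that $C_{i-1}$ is anchored. If $C_m$ is not anchored at this point, add a second edge of $B_m$ so that it is.

\medskip
Lemmas~\ref{lem:laws} and~\ref{lem:half} show that these rules are well defined. The next lemma, proved in Section~\ref{sec:structure}, gives the two properties of $H$ that the analysis needs.

\begin{lemma}\label{lem:H}
In every outcome, $(V,H)$ is connected and has no bridge. Every link contains one or two edges of $H$, and every tame cycle cut has a bundle that contains exactly one edge of $H$.
\end{lemma}

In Section~\ref{sec:analysis} we turn $H$ into a tour.

\section{Probabilistic and Structural Lemmas}

\subsection{The Distribution over Arc Sets}\label{sec:arcs}

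The matroid below is the one for rooted $2$-vertex-connectivity from \cite{Fra09}. We use one copy for each set of the hierarchy.

\begin{proof}[Proof of Lemma~\ref{lem:arcs}]
Let $z$ assign the value $x_e$ to each arc of $e$. For a nonempty $A\subseteq A_S$, let $\mathrm{tails}(A)$ be the set of children containing a tail of an arc of $A$. Let $\mathrm{nodes}(A)$ be the set of children containing a tail or a head. Define
\[
f(A)=|\mathrm{tails}(A)|+|\mathrm{nodes}(A)|-2.
\]
Both cardinalities are nondecreasing and submodular, and $f$ equals $1$ on single arcs. By Theorem~\ref{thm:edmonds}, $f$ defines a matroid $M_S$ on $A_S$.

We check that $z(A)\le f(A)$. Put $Y=\mathrm{tails}(A)$ and $Z=\mathrm{nodes}(A)\setminus Y$, so that $f(A)=2|Y|+|Z|-2$. We use Fact~\ref{fact:mass} in the first two cases.
\begin{itemize}
\item If $Z=\emptyset$, then $z(A)\le2e(Y)\le2|Y|-2$.
\item If $|Z|=1$, then $z(A)\le e(Y)+e(Y\cup Z)\le2|Y|-1$.
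\item If $|Z|\ge2$, then $z(A)\le\sum_{C\in Y}x(\delta(C))=2|Y|$.
\end{itemize}

Let $M$ be the direct sum of the matroids $M_S$ and the matroid that allows at most two arcs into $r$. Let $M'$ be the partition matroid that allows at most two arcs out of each vertex. Then $z$ lies in the independent set polytopes of both. By Theorem~\ref{thm:edmonds}, it is the mean of a distribution $\mu$ over common independent sets.

A valid inequality that is tight for $z$ is tight for every $D$ in the support of $\mu$. Hence every vertex other than $r$ has exactly two outgoing arcs in $D$. Also $|D\cap A_S|=2k_S-2$, since $z(A_S)=2k_S-2$ and $f(A_S)\le2k_S-2$.

(i) The sum of $k_{S'}-1$ over all non-singleton $S'\in\cH$ with $S'\subseteq S$ is $|S|-1$. So $D$ has $2|S|-2$ arcs inside $S$. It has $2|S|$ arcs with their tail in $S$, and therefore two arcs leave $S$.

(ii) A nonempty set $Y$ of children spans at most $2|Y|-2$ arcs of $D\cap A_S$, by the definition of $f$. Now apply Theorem~\ref{thm:nw}.

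(iii) Let $Y$ be the set of children other than $C$ that have no such path, and suppose $Y\ne\emptyset$. By (i), there are $2|Y|$ arcs that leave a member of $Y$. Each of them ends in a member of $Y\cup\{C\}$. They therefore form a subset of $D\cap A_S$ whose $f$-value is at most $2|Y|-1$, a contradiction.

(iv) Two arcs from one child to the same other child have $f$-value $1$. So each child sends at most one arc along each link. By (i) and \eqref{eq:bundles}, each middle child sends exactly one arc along each of its two links. Each of $C_0$ and $C_m$ sends at least one arc out of $S$. Only two arcs leave $S$, so each of them sends exactly one arc out of $S$ and one along its link.
\end{proof}

\subsection{Resampling Preserves the Terminal Laws}

The construction changes the joint distribution of the terminal pairs of different sets. What it preserves is the law of each pair separately.

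\begin{lemma}\label{lem:laws}
Every terminal pair $t_S$ assigned by the algorithm is contained in $H$ and has law $\pi_S$. In Rule A, $D^S$ has law $\mu$. In Rule B, $\P[g_i=e]=\P[g'_i=e]=x_e$ for every $1\le i\le m$ and $e\in B_i$.
\end{lemma}

\begin{proof}
We use induction from the top, where the claim holds by definition. Suppose $t_S\subseteq H$ has law $\pi_S$.

In Rule A, we sample from $\mu$ conditioned on a statistic that has its correct law. So $D^S$ has law $\mu$, and each $t_C$ has law $\pi_C$. An arc of $D^S$ that leaves $C$ either lies in $A_S$ or leaves $S$. In both cases its edge is in $H$.

In Rule B, Lemma~\ref{lem:arcs}(iv) shows that $t_S$ has one edge in each end bundle. So $g_0$ and $g_{m+1}$ are distributed according to $x$ on their bundles. Suppose $g_{i-1}$ is distributed according to $x$ on $B_{i-1}$. This is the corresponding marginal of $\pi_{C_{i-1}}$, so $\{g_{i-1},g_i\}$ has law $\pi_{C_{i-1}}$. In particular, $g_i$ is distributed according to $x$ on $B_i$.

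The same argument, starting from $g_{m+1}$, applies to $t_{C_m}$ and $g'_m$ when $C_m$ is not a single vertex. When it is, $g'_m=g_m$.
\end{proof}

\subsection{Half-Integral Cycle Cuts}

\begin{lemma}\label{lem:half}
Every cycle cut is anchored when it is processed, and Rule C can always be carried out. If Rule C adds two edges of $B_m$, then $B_{m+1}$ contains exactly one edge of $H$.
\end{lemma}

\begin{proof}
A cycle cut that receives a terminal pair is anchored, by Lemmas~\ref{lem:arcs}(iv) and~\ref{lem:laws}. Any other cycle cut is a child of a half-integral one, and is anchored once Rule C has been carried out on its parent. By induction from the top, we may therefore assume that the half-integral set $S$ being processed is anchored.

Let $C$ be a non-singleton child of $S$. Its boundary has two partitions into sets of value $1$. One consists of two bundles $B,B'$ of $S$. The other consists of the end bundles $X,X'$ of $C$.

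Suppose $H$ contains an edge $g\in B$, say with $g\in X$. Then $x(B\cap X')\le1-x_g<1$, so $B'$ meets $X'$. Adding an edge of $B'\cap X'$ anchors $C$. Starting from an edge of $H$ in $B_0$, this justifies each of the first $m$ steps of the rule. Starting from an edge of $H$ in $B_{m+1}$, it justifies the last step.

Finally, suppose $C=C_m$ is not a single vertex and $H$ contains two edges of $B=B_{m+1}$. By half-integrality, these two edges have value $\frac12$ and make up all of $B$. If they lie in different end bundles of $C$, then $C$ is anchored. If both lie in $X$, then $X=B$ and $X'=B_m$, so the first edge added from $B_m$ anchors $C$. In neither case is a second edge added.
\end{proof}

\subsection{Structure of $H$}\label{sec:structure}

\begin{proof}[Proof of Lemma~\ref{lem:H}]
By the rules, every link contains one or two edges of $H$, and only the last link of a cycle cut can contain two. We first prove three statements for every $S\in\cH$.

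\emph{The set $\delta(S)$ contains at least two edges of $H$.} If $S$ has a terminal pair, that pair gives two edges. Otherwise $S$ is a child of a cycle cut, and $H$ meets every bundle of that cycle cut.

\emph{The graph $H[S]$ is connected.} The edges of $H\cap E_S$ connect the children of $S$. For a degree cut this is Lemma~\ref{lem:arcs}(ii), and for a cycle cut it holds because $H$ meets every link. Now use induction from the bottom.

\emph{The graph $H[V\setminus S]$ is connected.} This is clear for $S=V\setminus\{r\}$. Assume it for $S$, and let $C$ be a child of $S$. Every child induces a connected subgraph. So it suffices to join each other child to $V\setminus S$ without passing through $C$. For a degree cut, apply Lemma~\ref{lem:arcs}(iii) to $D^S$; the last edge of the path lies in $t_S\subseteq H$. For a cycle cut, follow the links away from $C$ and leave through an end bundle, which meets $H$ because $S$ is anchored.

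Taking $S=V\setminus\{r\}$ shows that $(V,H)$ is connected. Every edge $g\in H$ lies in $\delta(S)$ for some $S\in\cH$. This cut contains another edge of $H$, and both its sides are connected. Hence $g$ lies on a cycle and is not a bridge.

Now let $S$ be a tame cycle cut. If $S$ is half-integral, then $B_m$ or $B_{m+1}$ contains exactly one edge of $H$, by Lemma~\ref{lem:half}. Otherwise $S$ is processed by Rule B, and there are three cases.
\begin{itemize}
\item Under (T1), we have $m\ge2$, so $B_1$ contains exactly one edge of $H$.
\item Under (T2), we have $g'_m=g_m$, so $B_m$ contains exactly one edge of $H$.
\item Under (T3), $\delta(S)$ contains at most three edges of $H$. Indeed, $\delta(r)$ contains two. The boundary of a middle child consists of two links of its parent, at most one of which contains two edges of $H$. Since $S$ is anchored, one of its end bundles contains exactly one edge of $H$. \qedhere
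\end{itemize}
\end{proof}

\section{Analysis}\label{sec:analysis}

Throughout this section, fix the outcome of the construction of $H$, including the arc sets $D^S$ and the edges $g_i,g'_i$. We first recall the standard distribution over even subgraphs.

\begin{lemma}\label{lem:even}
There is a random $F\subseteq H$ in which all degrees are even and $\P[e\in F]=\frac23$ for every $e\in H$.
\end{lemma}

\begin{proof}
Let $O$ be the set of odd-degree vertices of $H$, and let $y$ be the all-$\frac13$ vector on $H$. In Theorem~\ref{thm:join}, applied to $H$, the left side of the inequality is $\frac13(|\delta_H(U)|+|K|)$. Since $|U\cap O|\equiv|\delta_H(U)|\pmod2$, the integer $|\delta_H(U)|+|K|$ is odd. It could equal $1$ only if $H$ had a bridge. So $y$ is the mean of a random $O$-join $J$. Take $F=H\setminus J$.
\end{proof}

The next lemma is where tameness is used. It needs no independence between the edges of $F$.

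\begin{lemma}\label{lem:nonempty}
Let $B$ be a link of a tame cycle cut that contains two edges of $H$. Then $F\cap B\ne\emptyset$ with probability $1$.
\end{lemma}

\begin{proof}
The set $F$ meets every cut in an even number of edges. By \eqref{eq:bundles}, the numbers $|F\cap B_i|$ for $0\le i\le m+1$ therefore all have the same parity. One of these bundles contains exactly one edge of $H$, by Lemma~\ref{lem:H}. So the common parity is odd with probability $\frac23$.

Since $|F\cap B|\le2$, we get $\P[|F\cap B|=1]=\frac23$. Also $\E|F\cap B|=\frac43$, which forces $\P[|F\cap B|=2]=\frac13$. These two probabilities sum to $1$.
\end{proof}

\paragraph{Construction of the tour.} Start with $W=F$. To \emph{double} an edge means to add two copies of it to $W$.
\begin{enumerate}
\item If $F\cap\delta(r)=\emptyset$, double a uniformly random edge of $H\cap\delta(r)$.
\item For each link $B_i$ treated by Rule B with $F\cap B_i=\emptyset$, double $g_i$ or $g'_i$, each with probability $\frac12$.
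\item For each link $B_i$ treated by Rule C with $F\cap B_i=\emptyset$, double an edge of $B_i\setminus H$ if there is one. Otherwise double an edge of $B_i$.
\item For each degree cut $S$, pick one of the two spanning trees of $D^S\cap A_S$ uniformly at random. Double each of its edges that is not in $F$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All degrees of $W$ are even. For every non-singleton $S\in\cH$, the edges of $W$ in $E_S$ connect the children of $S$. Hence $W$ is connected on $V\setminus\{r\}$, and step 1 attaches $r$. So $W$ is a tour. We bound $\E[W_e]$ in five cases, first conditioning on the construction of $H$.

\textbf{Case 1: $e\in\delta(r)$.} The two edges of $H\cap\delta(r)$ are either both in $F$ or both absent. Each has expected multiplicity $\frac23+\frac13\cdot\frac12\cdot2=1$. Since $\P[e\in H]=x_e$, we get $\E[W_e]=x_e$.

\textbf{Case 2: $e$ lies in a link $B_i$ of a tame cycle cut treated by Rule B.} If $g_i=g'_i$, this edge has expected multiplicity $\frac23+\frac13\cdot2=\frac43$. If $g_i\ne g'_i$, then by Lemma~\ref{lem:nonempty} nothing is doubled, and each of the two edges has expected multiplicity $\frac23$. Averaging over $H$ and using Lemma~\ref{lem:laws},
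\[
\E[W_e]=\tfrac23\bigl(\P[g_i=e]+\P[g'_i=e]\bigr)=\tfrac43x_e.
\]

\textbf{Case 3: $e$ lies in a link treated by Rule C.} If $x_e=1$, then $e$ is the only edge of the link and has expected multiplicity $\frac43$. Otherwise the link consists of two edges of value $\frac12$. If both are in $H$, each has expected multiplicity $\frac23$, by Lemma~\ref{lem:nonempty}. If only one is in $H$, it is used once with probability $\frac23$, and the other is used twice with probability $\frac13$. In all cases $\E[W_e]=\frac43x_e$.

\textbf{Case 4: $e$ lies in a link $B_i$ of a cycle cut that is not tame.} If $g_i=g'_i$, this edge has expected multiplicity $\frac43$. If $g_i\ne g'_i$, then $F$ misses the link with probability at most $\frac13$. So each of the two edges has expected multiplicity at most $\frac23+\frac13=1$. Thus $\E[W_e]\le\P[g_i=e]+\P[g'_i=e]=2x_e$.

\textbf{Case 5: $e\in E_S$ for a degree cut $S$.} Let $a\in\{0,1,2\}$ be the number of arcs of $e$ in $D^S$. If $a=0$, then $e$ is unused. Otherwise the chosen tree contains $e$ with probability $\frac a2$, so its expected multiplicity is $\frac23+\frac a2\cdot\frac13\cdot2\le a$. By Lemma~\ref{lem:laws}, $\E[a]=2x_e$.

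Cases 1--3 cover all tame edges. The distributions in Lemmas~\ref{lem:arcs} and~\ref{lem:even} can be computed explicitly with polynomial support, so all the conditional sampling takes polynomial time.
\end{proof}

Cases 4 and 5 are what separate Theorem~\ref{thm:main} from the four-thirds conjecture. In Case 4, all three bundles of the cycle cut may contain at least two edges of $H$. The marginals of $F$ then no longer determine the probability that their common parity is odd.

\section{Extreme Points of Every Denominator}

We now prove Theorem~\ref{thm:examples}. We build a gadget that transmits a probability vector from one side to the other, and then close a ring of gadgets with a cyclic shift.

\paragraph{The gadget.} The graph $M_j$ has distinct \emph{left ports} $p_1,\dots,p_j$ and distinct \emph{right ports} $q_1,\dots,q_j$. A vertex may be both a left and a right port. For each $i$, the gadget has a Hamiltonian path $P_i$ from $p_i$ to $q_i$.

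The graph $M_1$ is a single vertex. For $j\ge2$, take three copies $A,N,Z$ of $M_{j-1}$. For each $i<j$, join $q_i^A$ to $p_i^N$ and join $q_i^N$ to $p_i^Z$. For $i<j$, set $p_i=p_i^A$ and $q_i=q_i^Z$, and let $P_i$ be the concatenation of the three paths with index $i$. Finally, set $p_j=q_1^Z$ and $q_j=p_1^A$, and let $P_j$ be $P_1$ reversed.

\begin{lemma}\label{lem:gadget}
Let $x$ be a solution to the subtour LP, and let $M_j$ be a subgraph that contains all support edges with both endpoints in it. Suppose that, at every level of the construction, the three copies are tight and $x(A,N)=x(N,Z)=1$. Suppose also that the edges leaving $M_j$ are divided into groups of value $a_i$ at $p_i$ and of value $b_i$ at $q_i$, where $\sum_ia_i=\sum_ib_i=1$. Then $a=b$, and inside $M_j$ we have $x=\sum_ia_i\chi^{P_i}$.
\end{lemma}

\begin{proof}
The case $j=1$ is immediate. For $j\ge2$, tightness of $A$ and $x(A,N)=1$ give $\sum_{i<j}a_i+b_j=1$. Hence $b_j=a_j$.

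The copy $A$ now has left values $a'=(a_1+a_j,a_2,\dots,a_{j-1})$, and its right values are those of the edges to $N$. Apply the induction hypothesis to $A$, then to $N$, then to $Z$. It shows that the right values of $Z$, which are $(b_1+a_j,b_2,\dots,b_{j-1})$, equal $a'$. So $a=b$. It also shows that the values inside $M_j$ are $\sum_{i<j}a'_i\chi^{P_i}$. This is the claimed vector, because $P_j$ and $P_1$ have the same edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
Arrange four copies of $M_j$ in a ring. At three of the four junctions, join $q_i$ to $p_i$ of the next copy. At the fourth, join $q_i$ to $p_{i+1}$, with indices modulo $j$. Give the joining edges value $\frac1j$, and put $x=\frac1j\sum_i\chi^{P_i}$ inside each copy.

\emph{Feasibility.} All degrees are $2$. Consider a cut.
\begin{itemize}
\item If it splits no copy, it contains at least two junctions, each of value $1$.
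\item Each copy that it splits contributes at least $1$, since all the paths $P_i$ are Hamiltonian. So we are done if it splits two copies, or splits one copy and contains a junction between two of the others.
\item Otherwise it splits one copy and has the other three on the same side. Contract those three to a vertex. The resulting vector is an average of $j$ Hamiltonian cycles, so the cut has value at least $2$.
\end{itemize}

\emph{The hierarchy.} By induction down the construction, each gadget is attached with equal left and right values that sum to $1$. Thus every gadget is tight. For each gadget with more than one vertex, its three subgadgets and its complement form a cycle of four tight sets, with value $1$ between consecutive sets. The four copies in the ring form such a cycle as well.

Pick any root $r$, and replace each gadget containing $r$ by its complement. The result is a hierarchy. The children of each non-singleton set are three of the four sets of one of these cycles. So every non-singleton set is a cycle cut with three children.

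\emph{Extremality.} Let $x'$ lie in the minimal face of the subtour polytope that contains $x$. Then $x'$ is supported on the support of $x$, and every set that is tight for $x$ is tight for $x'$. Two disjoint tight sets are joined by value $1$ exactly when their union is tight. So each junction has $x'$-value $1$, and Lemma~\ref{lem:gadget} applies to each of the four copies.

Going once around the ring shows that the vector of values at a junction is invariant under a cyclic shift. It is therefore the all-$\frac1j$ vector. The lemma then determines $x'$ inside each copy, and $x'=x$.
\end{proof}

\end{document}
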